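\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Sp}{\mathbf{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Harmonic two-forms under partially positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Riemannian manifold of dimension $n\geq6$ with
$\frac53(n-3)$-positive curvature operator has vanishing second Betti number.
The Bochner formula alone stops at $n-2$, and the statement is false for $2n-3$.
Together with a separate argument in dimension five, this answers a question of
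Petersen and Wink in every dimension $n\geq5$. We also lower Berger's pinching
constants for the vanishing of the second Betti number in all odd dimensions
$n\geq5$. In particular, a closed five-manifold which is pointwise
$\delta$-pinched for some $\delta>1/7$ is a rational homology sphere.
\end{abstract}

\maketitle

\section{Introduction}

The Bochner technique derives topological restrictions from the sign of a
curvature term. Given a closed connected Riemannian manifold $(M^n,g)$, the Hodge
Laplacian on two-forms can be written as $\nabla^*\nabla+\cW$, where $\cW$ depends
linearly on the curvature. Every harmonic two-form $F$ therefore satisfies
\begin{equation}\label{eq:bochner}
  \int|\nabla F|^2+\langle\cW F,F\rangle=0,
\end{equation}
and $b_2(M)=0$ as soon as $\cW$ is positive. This paper concerns two classical
curvature conditions, in ranges where they no longer make $\cW$ positive.

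\medskip

The first condition involves the eigenvalues $\rho_1\leq\rho_2\leq\dots$ of the
curvature operator $\cR$. For a real number $0\leq k\leq\binom n2$ let
\begin{equation*}
  \Sigma_k\coloneqq\rho_1+\dots+\rho_{\lfloor k\rfloor}
  +(k-\lfloor k\rfloor)\rho_{\lfloor k\rfloor+1}.
\end{equation*}
We call $\cR$ \emph{$k$-positive} if $\Sigma_k>0$ and \emph{$k$-nonnegative} if
$\Sigma_k\geq0$. These conditions become weaker as $k$ increases. Meyer
\cite{Meyer} proved that the intermediate Betti numbers vanish when $\cR$ is
positive, and B\"ohm and Wilking \cite{BW} showed that manifolds with $2$-positive
curvature operator are diffeomorphic to spherical space forms. Petersen and Wink
\cite{PW} found that much less is needed for vanishing: if $1\leq p\leq n/2$ and
$\cR$ is $(n-p)$-positive, then $b_1(M)=\dots=b_p(M)=0$.

For two-forms, $n-2$ is the largest value of $k$ which forces $\cW$ to be positive;
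see Section~\ref{sec:curv}. The next condition, $(n-1)$-positivity, still implies
positive Ricci curvature, but positive Ricci curvature puts no bound on $b_2$ when
$n\geq4$ \cite{ShaYang}. This led Petersen and Wink \cite{PW} to ask whether there
are closed simply connected manifolds with $(n-1)$-positive curvature operator and
large second Betti number.

Our main result shows that $b_2$ vanishes in a considerably longer range.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\geq6$, and set
\begin{equation*}
  k=\tfrac53(n-3).
\end{equation*}
If $\cR$ is $k$-nonnegative, then every harmonic two-form is parallel. If in
addition $\cR$ is $k$-positive at some point, then $b_2(M)=0$.
\end{theorem}

Since $\frac53(n-3)\geq n-1$ for $n\geq6$, an additional argument in dimension five
gives the following answer to the question above.

\begin{corollary}\label{cor:PW}
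A closed Riemannian manifold of dimension $n\geq5$ with $(n-1)$-positive curvature
operator has $b_2=0$.
\end{corollary}

The second condition is pinching. We call $(M,g)$ \emph{pointwise $\delta$-pinched}
if, for some positive function $\kappa$, all sectional curvatures at each point $x$
lie in $[\delta\kappa(x),\kappa(x)]$. For $\delta>1/4$ such a manifold is
diffeomorphic to a spherical space form, by Brendle and Schoen \cite{BS}. For
constant $\kappa$ there are also classification theorems slightly below $1/4$, due
to Abresch and Meyer \cite{AM} and to Petersen and Tao \cite{PT}. Further below,
Berger \cite{Berger60} proved in 1960 that an odd-dimensional manifold has $b_2=0$
when
\begin{equation*}
  \delta>\frac{n-3}{4n-9},
\end{equation*}
and in 1963 he lowered the five-dimensional constant from $2/11$ to $4/23$
\cite{Berger63}. To our knowledge these are the best published values. Our second
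result improves on all of them.

\begin{theorem}\label{thm:pinch}
Let $(M^n,g)$ be closed, connected and pointwise $\delta$-pinched.
\begin{enumerate}
\item[(i)] If $n=5$ and $\delta>\frac17$, then $M$ is a rational homology sphere.
\item[(ii)] If $n\geq7$ is odd and $\delta\geq\frac{n-3}{4n-8}$, then $b_2(M)=0$.
\end{enumerate}
\end{theorem}

We do not determine the optimal constants. The product $\Sp^2\times\Sp^{n-2}$ has
$(2n-3)$-positive curvature operator, so the factor $\frac53$ in
Theorem~\ref{thm:main} cannot be raised above $2$. Corollary~\ref{cor:PW} fails for
$n=4$, since the Fubini--Study metric has $3$-positive curvature operator, and we do
not decide whether $b_2$ can be large in that dimension.

\subsection{Outline of the proof}

The curvature term in \eqref{eq:bochner} has the form $\tr(\cR\cA)$, where $\cA$ is
a nonnegative operator on two-vectors determined by $F$. As in \cite{PW,NPW}, its
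sign is controlled by $\Sigma_k$ whenever the trace of $\cA$ is at least $k$ times
its largest eigenvalue. The worst form is $F=e^{12}+e^{34}$. For it, two directions
carry weight $4$, while the $4(n-4)$ planes joining the range of $F$ to its kernel
carry weight $1$. We want to put more weight on these mixed planes.

To this end we pair $F$ with the symmetric tensor
\begin{equation*}
  S\coloneqq-F^2.
\end{equation*}
The integral formula for symmetric tensors \cite{BE} has curvature term
$\sum_{i<j}K_{ij}(s_i-s_j)^2$, where the $s_i$ are the eigenvalues of $S$. At
$F=e^{12}+e^{34}$ it involves exactly the mixed planes. The formula also contains
gradient terms of unfavourable sign. We absorb them by testing the equation for $F$
against the cubic form
\begin{equation*}
  G\coloneqq\tfrac12\left(|F|^2F-F^3\right)
\end{equation*}
in place of $F$. Here the first order equations are essential. They give
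$\div S=\frac12\nabla|F|^2$, which prevents any loss depending on $n$, and $dF=0$
reduces the remaining estimate to a quadratic form in two complex variables.
Comparing the gradient of a skew tensor with that of a symmetric function of it is
also a step in Badran's classification of stable abelian Higgs fields \cite{Badran},
where the function is $\sqrt{-F^2}$.

In dimension $n=2m+1$ the form $F$ has a kernel, which contains the divergence-free
vector field $*F^m$. For Theorem~\ref{thm:pinch} we use this field instead of $S$,
and Yano's formula \cite{Yano} supplies the additional curvature term. We claim no
priority for the general idea of supplementing \eqref{eq:bochner} by a second
identity. Our contribution lies in the inequalities of Lemmas~\ref{lem:S},
\ref{lem:five} and~\ref{lem:odd}, which hold on every closed manifold of the relevant
dimension, with no curvature assumption.

\section{Setting}

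\subsection{The curvature terms}\label{sec:curv}

Passing to the orientation cover, we assume that $M$ is oriented. We identify
two-forms, two-vectors and skew-symmetric matrices, with
$\langle F,G\rangle=\frac12\sum_{i,j}F_{ij}G_{ij}$. Thus the forms
$e^{ij}=e^i\wedge e^j$, $i<j$, are orthonormal. We write
$R_{ijkl}=\langle\cR e^{ij},e^{kl}\rangle$, so that $K_{ij}=R_{ijij}$ is the
sectional curvature, and
\begin{equation*}
  \langle\cW F,G\rangle=\sum_{i,j,l}\Ric_{ij}F_{il}G_{jl}-2\langle\cR F,G\rangle.
\end{equation*}

Let $m=\lfloor n/2\rfloor$. At a given point, choose an orthonormal frame in which
\begin{equation}\label{eq:normal}
  F=\sum_{i=1}^m\lambda_i\,e^{2i-1}\wedge e^{2i},\qquad\lambda_i\geq0.
\end{equation}
For $i<j$, let $K^{ij}$ be the sum of the four curvatures $K_{pq}$ with
$p\in\{2i-1,2i\}$ and $q\in\{2j-1,2j\}$, and put $R^{ij}=R_{2i-1,2i,2j-1,2j}$. Set
$K^{i0}=K_{2i-1,n}+K_{2i,n}$ if $n$ is odd, and $K^{i0}=0$ if $n$ is even. By the
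first Bianchi identity,
\begin{equation*}
  I^\pm_{ij}\coloneqq\tfrac12K^{ij}\mp R^{ij}
\end{equation*}
is the trace of $\cR$ on a two-dimensional space of two-vectors. For $(i,j)=(1,2)$
this space is spanned by $e^{13}\mp e^{24}$ and $e^{14}\pm e^{23}$. For odd $n$,
$K^{i0}$ is a trace of the same kind, and all these spaces are mutually orthogonal.
If $G=\sum g_i\,e^{2i-1}\wedge e^{2i}$, then
\begin{equation}\label{eq:W}
\begin{split}
  \langle\cW F,G\rangle={}&\sum_{i<j}\Big[(\lambda_i+\lambda_j)(g_i+g_j)I^+_{ij}
  +(\lambda_i-\lambda_j)(g_i-g_j)I^-_{ij}\Big]\\
  &+\sum_i\lambda_ig_iK^{i0}.
\end{split}
\end{equation}

We use the following form of the weight principle of \cite{PW,NPW}.

\begin{lemma}\label{lem:weight}
Let $\cA$ be a symmetric operator on two-vectors with $0\leq\cA\leq w$ and
$\tr\cA\geq kw$, where $k,w>0$. If $\Sigma_k\geq0$, then
$\tr(\cR\cA)\geq w\Sigma_k$. If moreover $\tr\cA>kw$ and $\tr(\cR\cA)=0$, then
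$\cR\geq0$.
\end{lemma}

\begin{proof}
Let $l=\tr\cA/w\geq k$. In an eigenbasis of $\cR$, the diagonal entries of $\cA$ lie
in $[0,w]$ and have sum $lw$. Hence $\tr(\cR\cA)\geq w\Sigma_l$. The function
$t\mapsto\Sigma_t$ is convex and vanishes at $0$, so
$\Sigma_l\geq\frac lk\Sigma_k\geq\Sigma_k$. Under the additional assumptions it
vanishes at the three points $0<k<l$, hence on $[0,l]$, and so $\rho_1=0$.
\end{proof}

To see that \eqref{eq:bochner} alone cannot go beyond $n-2$, take $n\geq5$ and
$F=e^{12}+e^{34}$. For $\tau>0$ let $\cR$ have eigenvalue $-\tau$ on $e^{13}-e^{24}$
and $e^{14}+e^{23}$, eigenvalue $3+2\tau$ on $F$, and eigenvalue $1$ on the
orthogonal complement. This operator satisfies the first Bianchi identity, and
\begin{equation*}
  \langle\cW F,F\rangle=4(n-4-2\tau)=4\Sigma_{n-2}.
\end{equation*}
Given $k>n-2$, taking $2\tau$ slightly larger than $n-4$ makes this negative while
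$\Sigma_k>0$.

Finally, suppose that the sectional curvatures at the point lie in $[\delta,1]$.
Berger's inequality \cite{Berger60} states that $|R_{ijkl}|\leq\frac23(1-\delta)$ for
distinct indices. Then \eqref{eq:W} gives
\begin{equation}\label{eq:berger}
  \langle\cW F,F\rangle\geq2(n-2)\delta|F|^2
  -\tfrac83(1-\delta)\sum_{i<j}\lambda_i\lambda_j.
\end{equation}

\subsection{Three integral identities}

If $F$ is harmonic and $G$ is any smooth two-form, then
\begin{equation}\label{eq:test}
  \int\langle\cW F,G\rangle=-\int\langle\nabla F,\nabla G\rangle.
\end{equation}
Integrating by parts twice and commuting derivatives gives two more classical
formulas. For a vector field $\alpha$ we have \cite{Yano}
\begin{equation}\label{eq:yano}
  \int\Ric(\alpha,\alpha)=\int(\div\alpha)^2
  -\sum_{i,j}\nabla_i\alpha_j\nabla_j\alpha_i,
\end{equation}
which extends by density to Lipschitz fields. For a symmetric two-tensor $S$ we have
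\cite{BE}
\begin{equation}\label{eq:sym}
  \int\sum_{i<j}K_{ij}(s_i-s_j)^2=\int|\div S|^2
  -\sum_{i,j,l}\nabla_iS_{jl}\nabla_jS_{il}.
\end{equation}
The integrand on the left is computed in any orthonormal eigenbasis of $S$, with
eigenvalues $s_i$.

\section{Proof of the main results}

\subsection{Vanishing in dimension at least six}

We start with an elementary observation.

\begin{lemma}\label{lem:three}
Let $\gamma_1,\gamma_2,\gamma_3$ be real numbers such that
\begin{equation*}
  \sigma_1\coloneqq\gamma_1+\gamma_2+\gamma_3\geq0,\qquad
  \sigma_2\coloneqq\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1\geq0.
\end{equation*}
Then $\sum\gamma_j|x_j|^2\geq0$ for all complex numbers with $x_1+x_2+x_3=0$.
\end{lemma}

\begin{proof}
We have $(\gamma_1+\gamma_3)(\gamma_2+\gamma_3)=\sigma_2+\gamma_3^2\geq0$, and
likewise for the other pairs. So no two of the three numbers $\gamma_i+\gamma_j$
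have opposite signs. Their sum is $2\sigma_1$, hence they are all nonnegative.
Eliminating $x_3$ leaves a Hermitian form with diagonal entries $\gamma_1+\gamma_3$
and $\gamma_2+\gamma_3$ and with determinant $\sigma_2$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $F$ be a harmonic two-form on a closed Riemannian manifold, and let $S=-F^2$ and
$G=\frac12(|F|^2F-F^3)$. Then
\begin{equation}\label{eq:key}
  \int\langle\cW F,G\rangle+\sum_{i<j}K_{ij}(s_i-s_j)^2\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Set $N=|F|^2$. By \eqref{eq:test} and \eqref{eq:sym}, it suffices to prove that
\begin{equation*}
  E\coloneqq\langle\nabla F,\nabla G\rangle-|\div S|^2
  +\sum_{i,j,l}\nabla_iS_{jl}\nabla_jS_{il}\geq0
\end{equation*}
at every point. Since $S_{ij}=\sum_lF_{il}F_{jl}$, the equations $d^*F=0$ and $dF=0$
give
\begin{equation}\label{eq:divS}
  (\div S)_j=\sum_{i,l}F_{il}\nabla_iF_{jl}
  =\frac12\sum_{i,l}F_{il}\nabla_jF_{il}=\frac12\nabla_jN.
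\end{equation}

Fix a frame as in \eqref{eq:normal}. Let $(Z_a)$ be the unitary basis of the
complexified tangent space formed by the vectors $(e_{2j-1}\pm ie_{2j})/\sqrt2$,
together with $e_n$ if $n$ is odd. Then $FZ_a=i\mu_aZ_a$, where $\mu_a$ equals
$\pm\lambda_j$ and $0$ respectively. Extend all tensors complex linearly and put
$X_{abc}=(\nabla_{Z_a}F)(Z_b,Z_c)$. The product rule gives
\begin{align*}
  (\nabla_{Z_a}S)(Z_b,Z_c)&=i(\mu_b-\mu_c)X_{abc},\\
  \big(\nabla_{Z_a}(-F^3)\big)(Z_b,Z_c)&=(\mu_b^2-\mu_b\mu_c+\mu_c^2)X_{abc}.
\end{align*}
Moreover $\langle\nabla F,\nabla(NF)\rangle=N|\nabla F|^2+\frac12|\nabla N|^2$. Using
\eqref{eq:divS} and the symmetry of $S$, we obtain
\begin{align}
  \langle\nabla F,\nabla G\rangle-|\div S|^2
  &=\frac14\sum_{a,b,c}(N+\mu_b^2-\mu_b\mu_c+\mu_c^2)|X_{abc}|^2,\label{eq:E1}\\
  \sum_{i,j,l}\nabla_iS_{jl}\nabla_jS_{il}
  &=\sum_{a,b,c}(\mu_b-\mu_c)(\mu_c-\mu_a)
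  \operatorname{Re}\big(X_{abc}\overline{X_{bca}}\big).\label{eq:E2}
\end{align}

For a fixed ordered triple $(a,b,c)$, write
\begin{gather*}
  (x_1,x_2,x_3)=(X_{abc},X_{bca},X_{cab}),\qquad
  (d_1,d_2,d_3)=(\mu_b-\mu_c,\ \mu_c-\mu_a,\ \mu_a-\mu_b),\\
  D=\tfrac12(d_1^2+d_2^2+d_3^2)=d_1^2-d_2d_3.
\end{gather*}
Since $dF=0$, we have $x_1+x_2+x_3=0$. Hence
$2\operatorname{Re}(x_1\overline{x_2})=|x_3|^2-|x_1|^2-|x_2|^2$, and cyclically. As
also $d_1+d_2+d_3=0$, it follows that
\begin{equation*}
  2\sum_{j<l}d_jd_l\operatorname{Re}(x_j\overline{x_l})=\sum_j(2d_j^2-D)|x_j|^2.
\end{equation*}
Averaging \eqref{eq:E1} and \eqref{eq:E2} over cyclic permutations of $(a,b,c)$, we
find
\begin{equation*}
  E=\frac16\sum_{a,b,c}q_{abc},\qquad q_{abc}\coloneqq\sum_{j=1}^3\gamma_j|x_j|^2,
\end{equation*}
where
\begin{equation*}
  \gamma_1=\tfrac12(N+\mu_b^2-\mu_b\mu_c+\mu_c^2)+2d_1^2-D
\end{equation*}
and $\gamma_2,\gamma_3$ are obtained cyclically. The quantity $q_{abc}$ is symmetric
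in its indices. We show that it is nonnegative, distinguishing three cases.

\smallskip
\emph{Two indices coincide}, say $a=b$. Then $x_3=0$ and $D=d_1^2=d_2^2$, so
$\gamma_1,\gamma_2\geq0$.

\smallskip
\emph{The indices are distinct and no two of $Z_a,Z_b,Z_c$ are conjugate.} Then
$\mu_a^2+\mu_b^2+\mu_c^2\leq N$, and so $D\leq\frac32N$. Therefore
$\gamma_j\geq2d_j^2-\frac23D$. Since $\sum_{j<l}d_j^2d_l^2=D^2$, these three lower
bounds have
\begin{equation*}
  \sigma_1=2D,\qquad\sigma_2=4D^2-\tfrac{16}3D^2+\tfrac43D^2=0,
\end{equation*}
and Lemma~\ref{lem:three} applies.

\smallskip
\emph{The indices are distinct and $Z_b=\overline{Z_a}$.} Write
$(\mu_a,\mu_b,\mu_c)=(s,-s,t)$. Then $N\geq s^2+t^2$ and $D=3s^2+t^2$, whence
\begin{equation*}
  \gamma_1\geq2t^2+\tfrac92st,\qquad\gamma_2\geq2t^2-\tfrac92st,\qquad
  \gamma_3\geq7s^2-\tfrac12t^2.
\end{equation*}
These lower bounds have $\sigma_1=7s^2+\frac72t^2$ and
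$\sigma_2=\frac{31}4s^2t^2+2t^4$, and Lemma~\ref{lem:three} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a harmonic two-form and consider a point where $F\neq0$. In the frame
\eqref{eq:normal}, put $N=\sum\lambda_i^2$ and $P=\sum\lambda_i^4$. The form $G$ has
coefficients $g_i=\frac12\lambda_i(N+\lambda_i^2)$, and $S$ has eigenvalue
$\lambda_i^2$ on $e_{2i-1}$ and $e_{2i}$. By \eqref{eq:W} and
$K^{ij}=I_{ij}^++I_{ij}^-$, the integrand in \eqref{eq:key} equals $\tr(\cR\cA)$,
where $\cA$ has the double eigenvalues
\begin{equation*}
  w_{ij}^\pm=(\lambda_i\pm\lambda_j)(g_i\pm g_j)+(\lambda_i^2-\lambda_j^2)^2,\qquad
  w_{i0}=\lambda_ig_i+\lambda_i^4\quad(n\text{ odd}),
\end{equation*}
and all its other eigenvalues are zero. Clearly $0\leq w_{ij}^-\leq w_{ij}^+$ and
$w_{i0}\geq0$. Writing $a=\lambda_i$ and $b=\lambda_j$, we have
\begin{equation*}
  w_{ij}^+=\tfrac12(a+b)^2(N+3a^2-5ab+3b^2).
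\end{equation*}
Since $N\geq2ab$,
\begin{equation*}
  2(w_{ij}^+-w_{i0})=N(2ab+b^2)+a^3b-4a^2b^2+ab^3+3b^4\geq0,
\end{equation*}
and symmetrically $w_{ij}^+\geq w_{j0}$. Thus the largest eigenvalue $w>0$ of $\cA$
is one of the $w_{ij}^+$. Evaluating the integrand at $\cR=\mathrm{Id}$ gives
\begin{equation*}
  \tr\cA=(n-2)(N^2+P)+2nP-4N^2=(n-6)N^2+(3n-2)P.
\end{equation*}

We claim that
\begin{equation}\label{eq:ratio}
  \tr\cA>\tfrac53(n-3)\,w.
\end{equation}
Let $w=w_{ij}^+$. By homogeneity we may assume $a^2+b^2=2$. Write $ab=1-v$ and
$N=2+r$, with $0\leq v\leq1$ and $r\geq0$. There are at most $(n-4)/2$ other
coefficients $\lambda_l$, so the Cauchy--Schwarz inequality gives
\begin{equation*}
  P\geq2+4v-2v^2+\frac{2r^2}{n-4}.
\end{equation*}
On the other hand,
\begin{equation*}
  w=(2-v)(3+5v+r)\leq6+7v-5v^2+2r.
\end{equation*}
The terms containing $v$ have the right sign, because
\begin{equation*}
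  (3n-2)(4v-2v^2)-\tfrac53(n-3)(7v-5v^2)\geq\tfrac13(n-3)(v+7v^2)\geq0.
\end{equation*}
Collecting the other terms,
\begin{equation*}
  \tr\cA-\tfrac53(n-3)w\geq2+\frac{2n-42}3\,r+\Big(n+\frac{20}{n-4}\Big)r^2.
\end{equation*}
For $n\geq6$ the coefficient of $r$ is at least $-10$, and that of $r^2$ is at least
$4+2\sqrt{20}>\frac{25}2$. The right-hand side is therefore positive, which proves
\eqref{eq:ratio}.

Now suppose that $\cR$ is $k$-nonnegative. By Lemma~\ref{lem:weight} the integrand in
\eqref{eq:key} is nonnegative, so by Lemma~\ref{lem:S} it vanishes identically. Using
Lemma~\ref{lem:weight} once more, we get $\Sigma_k=0$ and $\cR\geq0$ wherever
$F\neq0$. Then $\langle\cW F,F\rangle\geq0$ on $M$ by \eqref{eq:W}, and
\eqref{eq:bochner} shows that $F$ is parallel. If $\Sigma_k>0$ at some point, $F$
vanishes there, and hence everywhere.
\end{proof}

\subsection{Vanishing in dimension five}

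For a two-form $F$ on a five-manifold, define
\begin{equation*}
  \alpha\coloneqq\frac{*(F\wedge F)}{\sqrt2\,|F|},
\end{equation*}
with $\alpha=0$ where $F=0$. The map $F\mapsto\alpha$ is positively homogeneous of
degree one and smooth away from the origin, so $\alpha$ is a Lipschitz vector field.
If $F=ae^{12}+be^{34}\neq0$ in an oriented frame, then
\begin{equation}\label{eq:f}
  \Ric(\alpha,\alpha)=f\,(K^{10}+K^{20}),\qquad f\coloneqq\frac{2a^2b^2}{a^2+b^2}.
\end{equation}

\begin{lemma}\label{lem:five}
Every harmonic two-form on a closed oriented Riemannian five-manifold satisfies
\begin{equation}\label{eq:five}
  \int\langle\cW F,F\rangle+\Ric(\alpha,\alpha)\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Put $X_{lij}=\nabla_lF_{ij}$ and $T_{lj}=\nabla_l\alpha_j/\sqrt2$. By
\eqref{eq:bochner} and \eqref{eq:yano}, it suffices to show that almost everywhere
\begin{equation}\label{eq:minors}
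  4\sum_{i<j}(T_{ii}T_{jj}-T_{ij}T_{ji})\leq|\nabla F|^2=\sum_l\sum_{i<j}X_{lij}^2.
\end{equation}
The left-hand side vanishes almost everywhere on $\{F=0\}$. At any other point,
after multiplying $F$ by a constant, choose an oriented frame with
$F=ae^{12}+be^{34}$, $a,b\geq0$ and $a^2+b^2=1$. Differentiating the definition of
$\alpha$ gives
\begin{gather*}
  T_{l1}=bX_{l25},\qquad T_{l2}=-bX_{l15},\qquad
  T_{l3}=aX_{l45},\qquad T_{l4}=-aX_{l35},\\
  T_{l5}=b^3X_{l12}+a^3X_{l34}.
\end{gather*}
We split the left-hand side of \eqref{eq:minors} into three parts and estimate them
by disjoint sets of components of $\nabla F$.

\smallskip
\emph{The products $T_{ii}T_{jj}$, $T_{12}T_{21}$ and $T_{34}T_{43}$.} By $dF=0$ and
$d^*F=0$ we may set
\begin{gather*}
  p=X_{125}-X_{215}=-X_{512},\qquad q=X_{345}-X_{435}=-X_{534},\\
  \tau=X_{115}+X_{225}=-X_{335}-X_{445}.
\end{gather*}
Then
\begin{equation*}
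  4(T_{11}T_{22}-T_{12}T_{21})=4b^2(X_{115}X_{225}-X_{125}X_{215})\leq b^2(\tau^2+p^2),
\end{equation*}
and likewise $4(T_{33}T_{44}-T_{34}T_{43})\leq a^2(\tau^2+q^2)$. The remaining
products $T_{ii}T_{jj}$ add up to
\begin{equation*}
  ab\,pq-(bp+aq)(b^3p+a^3q)=-b^4p^2-a^4q^2\leq0.
\end{equation*}
So this part contributes at most
\begin{equation*}
  \tau^2+p^2+q^2\leq\sum_{l=1}^4X_{ll5}^2+X_{512}^2+X_{534}^2.
\end{equation*}

\smallskip
\emph{The products $T_{ij}T_{ji}$ with $i\in\{1,2\}$ and $j\in\{3,4\}$.} Their
contribution is
\begin{equation*}
  -4ab\,(X_{145}X_{325}-X_{135}X_{425}-X_{245}X_{315}+X_{235}X_{415}).
\end{equation*}
Since $4ab\leq2$, this is at most the sum of the squares of the eight components
involved.

\smallskip
\emph{The products $T_{i5}T_{5i}$.} Take $i=1$ and write $x=X_{525}$, $y=X_{112}$,
$z=X_{134}$. Then
\begin{equation*}
  -4T_{15}T_{51}=-4b^4xy-4a^3b\,xz.
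\end{equation*}
The equations $d^*F=0$ and $dF=0$ give $X_{332}+X_{442}=x-y$ and
$X_{341}+X_{413}=-z$. Hence the sum of the squares of
\begin{equation}\label{eq:seven}
  X_{525},\ X_{112},\ X_{332},\ X_{442},\ X_{134},\ X_{341},\ X_{413}
\end{equation}
is at least $\frac32(x^2+y^2+z^2)-xy$. It dominates $-4T_{15}T_{51}$ provided that
\begin{equation*}
  \tfrac32(x^2+y^2+z^2)+(4b^4-1)xy+4a^3b\,xz\geq0,
\end{equation*}
which holds when $(4b^4-1)^2+16a^6b^2\leq9$. Now $16a^6b^2\leq4a^4$. If $4b^4\leq1$,
the sum is therefore at most $5$. Otherwise $0\leq4b^4-1\leq3b^2$, and the sum is at
most $9b^4+4a^4\leq9$.

The cases $i=2,3,4$ follow by rotating the planes $e^{12}$ and $e^{34}$ through a
right angle and by exchanging them. The list \eqref{eq:seven} consists, up to sign, of
the components $X_{ll2}$ with $l\neq2$ and those with index set $\{1,3,4\}$. For
$i=2,3,4$ the index $2$ is replaced by $1,4,3$, and the index set by $\{2,3,4\}$,
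$\{1,2,3\}$, $\{1,2,4\}$, respectively. These four lists are disjoint. They are also
disjoint from the components used earlier, in which the index $5$ occurs exactly
once. This proves \eqref{eq:minors}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PW}]
For $n\geq6$ we apply Theorem~\ref{thm:main} to each component. Let $n=5$, let $F$ be
harmonic, and consider a point where $F=ae^{12}+be^{34}\neq0$, with $a,b\geq0$ and
$N=a^2+b^2$. By \eqref{eq:W} and \eqref{eq:f}, the integrand in \eqref{eq:five} is
$\tr(\cR\cA)$, where $\cA$ has the double eigenvalues $(a\pm b)^2$, $a^2+f$, $b^2+f$
and $0$. Its trace $6N+4f$ exceeds $4(a^2+f)$ and $4(b^2+f)$, and
\begin{equation*}
  6N+4f-4(a+b)^2=\frac{2(N-2ab)^2}{N}\geq0.
\end{equation*}
Since $\Sigma_4>0$, Lemma~\ref{lem:weight} shows that the integrand is positive
wherever $F\neq0$. Hence $F\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}\,(i)]
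Let $F$ be a harmonic two-form. At a point where $F\neq0$, we may assume by
homogeneity that the sectional curvatures lie in $[\delta,1]$ and that $a^2+b^2=2$.
Put $u=ab\in[0,1]$, so that $f=u^2$. By \eqref{eq:berger} and \eqref{eq:f}, the
integrand in \eqref{eq:five} is at least
\begin{equation*}
  12\delta-\tfrac83(1-\delta)u+4\delta u^2>\tfrac47(1-u)(3-u)\geq0,
\end{equation*}
where we used $\delta>1/7$. Thus $F\equiv0$ and $b_2(M)=0$. Since the curvature is
positive, $b_1(M)=0$ by Myers' theorem and $M$ is orientable by Synge's theorem.
Poincar\'e duality finishes the proof.
\end{proof}

\subsection{Pinching in higher odd dimensions}

Let $n=2m+1$ with $m\geq2$, and define
\begin{equation*}
  \beta\coloneqq\frac1{m!}*(F\wedge\dots\wedge F),
\end{equation*}
with $m$ factors. If $F$ is closed, the vector field $\beta$ is divergence-free.

\begin{lemma}\label{lem:odd}
Every harmonic two-form on a closed oriented Riemannian $(2m+1)$-manifold satisfies
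\begin{equation}\label{eq:odd}
  \int|F|^{2m-2}\langle\cW F,F\rangle+(m-1)^{m-1}\Ric(\beta,\beta)\leq0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:yano} we have $\int\Ric(\beta,\beta)\leq\int|\nabla\beta|^2$. Apply
\eqref{eq:test} with $G=|F|^{2m-2}F$. By homogeneity, it is then enough to show at a
point where $|F|=1$ that, for each $l$ and with $X=\nabla_lF$,
\begin{equation}\label{eq:dbeta}
  |\nabla_l\beta|^2\leq c\left(|X|^2+(2m-2)\langle F,X\rangle^2\right),\qquad
  c\coloneqq(m-1)^{1-m}.
\end{equation}
In the frame \eqref{eq:normal}, let $p_i=\prod_{j\neq i}\lambda_j$ and
$\xi_i=X_{2i-1,2i}$. Then
\begin{equation*}
  |\nabla_l\beta|^2=(p\cdot\xi)^2+\sum_ip_i^2\left(X_{2i-1,n}^2+X_{2i,n}^2\right).
\end{equation*}
The arithmetic--geometric mean inequality gives $p_i^2\leq c$. Since $|\lambda|=1$
and $\langle F,X\rangle=\lambda\cdot\xi$, the Cauchy--Schwarz inequality gives
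\begin{equation*}
  (p\cdot\xi)^2\leq\psi\left(|\xi|^2+(2m-2)\langle F,X\rangle^2\right),\qquad
  \psi\coloneqq|p|^2-\frac{2m-2}{2m-1}(p\cdot\lambda)^2.
\end{equation*}
It remains to check that $\psi\leq c$. In the variables $x_i=\lambda_i^2$, which
range over the standard simplex,
\begin{equation*}
  \psi=\sum_i\prod_{j\neq i}x_j-\frac{2m-2}{2m-1}\,m^2\prod_jx_j.
\end{equation*}
Choose a maximum point with as many zero coordinates as possible. When $x_i+x_j$ and
the other coordinates are fixed, $\psi$ is an affine function of $x_ix_j$. If $x_i$
and $x_j$ were positive and different, this affine function would have an interior
maximum. It would then be constant, and we could create another zero coordinate. So
all positive coordinates are equal. If there are $m$ of them, then
$\psi=m^{2-m}/(2m-1)\leq c$. If there are $m-1$, then $\psi=c$. Otherwise $\psi=0$.
This proves \eqref{eq:dbeta}.
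\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}\,(ii)]
We may take $\delta=\frac{n-3}{4n-8}=\frac{m-1}{4m-2}$, so that
\begin{equation}\label{eq:delta}
  \delta<\tfrac14,\qquad(4m-2)\delta+\tfrac23\delta=\tfrac43(1-\delta)(m-1).
\end{equation}
By Lemma~\ref{lem:odd}, it suffices to show that the integrand in \eqref{eq:odd} is
positive wherever $F\neq0$. At such a point we may assume that $|F|=1$ and that the
sectional curvatures lie in $[\delta,1]$. Set
\begin{equation*}
  V\coloneqq m-\Big(\sum_i\lambda_i\Big)^2\geq0,\qquad
  \Pi\coloneqq m^m\prod_i\lambda_i^2\in[0,1].
\end{equation*}

We first check that
\begin{equation}\label{eq:amgm}
  1-\Pi\leq6V.
\end{equation}
This is clear if $V\geq\frac16$, so assume $V<\frac16$. Let
$\ell_i=\sqrt m\,\lambda_i$ and let $\bar\ell$ be the mean of the $\ell_i$. Then
$\sum\ell_i^2=m$ and $\bar\ell\geq\bar\ell^{\,2}=1-V/m>\frac13$, hence
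\begin{equation*}
  \sum_i(\ell_i-1)^2=2m(1-\bar\ell)=\frac{2V}{1+\bar\ell}\leq\frac32V<\frac14.
\end{equation*}
In particular $\ell_i>\frac12$, and in this range
$\ell_i-1-\log\ell_i\leq(\ell_i-1)^2$. Therefore
\begin{equation*}
  1-\Pi\leq-\log\Pi=\sum_i(\ell_i^2-1-2\log\ell_i)\leq3\sum_i(\ell_i-1)^2\leq6V,
\end{equation*}
which is \eqref{eq:amgm}.

Now let $t=(1-1/m)^{m-1}$, so that $t>1/e>1/3$. Using \eqref{eq:berger},
$\Ric\geq2m\delta$ and \eqref{eq:delta}, the integrand in \eqref{eq:odd} is at least
\begin{multline*}
  (4m-2)\delta-\tfrac43(1-\delta)(m-1-V)+2t\delta\,\Pi\\
  =\Big[\tfrac43(1-\delta)V-\tfrac23\delta(1-\Pi)\Big]
  +2\big(t-\tfrac13\big)\delta\,\Pi.
\end{multline*}
By \eqref{eq:amgm}, the bracket is at least $\frac43(1-4\delta)V$, which is positive
unless $V=0$. If $V=0$, then $\Pi=1$ and the last term is positive. Hence every
harmonic two-form vanishes.
\end{proof}

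\end{document}
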